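\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ar}{\mathbf{R}}
\newcommand{\Jo}{\mathbf{J}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Prim}{\operatorname{Prim}}

\begin{document}

\title{First-order rigidity of the order in $C^*$-algebras}
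\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the addition and the Jordan product of a unital $C^*$-algebra without non-zero commutative ideals are given by fixed first-order formulas in the order relation alone. We then determine exactly what first-order sentences about the order can express, for a class that contains all infinite-dimensional separable prime unital $C^*$-algebras and all infinite-dimensional singly generated factors with separable predual. They express precisely the Jordan invariant properties that can be stated in second-order arithmetic. In particular, each of $\mathcal{O}_2$, the Jiang--Su algebra, $\mathcal{B}(\ell^2)$, the hyperfinite $\mathrm{II}_1$ factor and $L(\mathbb{F}_2)$ is characterized among all unital $C^*$-algebras by one sentence about $\leq$. Whether elementary equivalence can replace order isomorphism in Kadison's theorem for simple separable algebras is independent of ZFC.
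\end{abstract}

\maketitle

\section{Introduction}

Two partially ordered sets are \emph{elementarily equivalent} if they satisfy the same first-order sentences, that is, the same finite statements built from $\leq$, $=$, the logical connectives and quantifiers over elements. For example, by Sherman's theorem \cite{Sherman}, the sentence
$$\forall x\,\forall y\,\exists z\,\forall w\ \big(z\leq w\iff (x\leq w \text{ and } y\leq w)\big)$$
holds in the self-adjoint part of a $C^*$-algebra exactly when the algebra is commutative. Elementary equivalence is in general much weaker than order isomorphism; it does not distinguish $\Q$ from $\R$.

A recurring question in operator algebras is how much of an algebra is encoded in the order of its observables. The basic result is in \cite{Kadison}.

\begin{thm}[Kadison]
If the self-adjoint parts of two unital $C^*$-algebras are related by a unital linear order isomorphism, then this map is the restriction of a Jordan $^*$-isomorphism.
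\end{thm}

Later work has gone in two directions. The first removes linearity. Moln\'ar \cite{Molnar} and \v{S}emrl \cite{Semrl} treated type~I factors, and Mori \cite{Mori} treated von Neumann algebras. El Khatiri \cite{ElKhatiri} described the order isomorphisms between the self-adjoint parts of arbitrary unital $C^*$-algebras, and showed that they are affine when the regular monotone completion has no summand of type $\mathrm{I}_1$. Automatic affinity in order unit spaces was studied by Walsh \cite{Walsh}. The second direction characterizes operator algebras and Jordan algebras among ordered vector spaces; see Connes \cite{Connes}, Alfsen and Shultz \cite{AS}, and Roelands and Tiersma \cite{RT}.

The results of the first kind compare two algebras once an order isomorphism is given. Those of the second kind use the linear structure, and they describe whole categories. Neither tells us how to recognize a given algebra, or a property such as nuclearity, from the order relation, as Sherman's theorem does for commutativity.

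\begin{prob}\label{problem}
Which properties of a $C^*$-algebra can be expressed by a first-order sentence about its order? Do these sentences determine the algebra up to Jordan $^*$-isomorphism?
\end{prob}

We solve this problem for a class of algebras that we call admissible (Definition~\ref{admissible}). It contains all infinite-dimensional separable prime unital $C^*$-algebras and all infinite-dimensional singly generated factors with separable predual. The only obstruction turns out to be the obvious one: the property must be Jordan invariant and expressible in second-order arithmetic. Moreover, the sentence can be chosen to fail in every other unital $C^*$-algebra, of any cardinality. We stress that the logic here is classical first-order logic. Nothing similar can hold in continuous logic, where a $C^*$-algebra has the same theory as its norm ultrapowers.

The proof has three parts. First we recover addition and the Jordan product from the order by explicit formulas. As in \cite{ElKhatiri}, we use Hamana's regular monotone completion, but we need neither Dye's theorem nor type theory. Next we define the real and the natural numbers inside the algebra. Finally, we use finitely many parameters to label all elements by real numbers. For separable algebras this step must avoid generators, since there need not be finitely many. We construct instead one self-adjoint element whose strict local maxima on the pure state space give a faithful family of representations.

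Several ideas come from earlier work. Recovering translations from parallelograms goes back to the theorems of Alexandrov and Zeeman; see \cite{Zeeman, NS}. For $\mathrm{M}_2(\mathbb{C})$, whose self-adjoint part is Minkowski space, the reconstruction of geometry from order is due to Robb \cite{Robb}. Defining the integers from a definable family of finite sets is a device of R.~M.~Robinson and J.~Robinson, and arithmetic in rings of continuous functions was studied by Cherlin \cite{Cherlin} and by Darni\`ere and Tressl \cite{DT}. The closest analogues of our rigidity theorems concern homeomorphism groups of manifolds \cite{KKN, HKNR}. The set-theoretic argument in the last step follows the pattern of Marek \cite{Marek}, Ajtai \cite{Ajtai} and \cite{HKNR}.

Section~\ref{S2} fixes the terminology and Section~\ref{S3} states the results. Addition is defined in Section~\ref{S4}, the Jordan product in Section~\ref{S5}, and arithmetic in Section~\ref{S6}. Section~\ref{S7} constructs the labelling by reals, and Section~\ref{S8} deduces the rigidity theorems. Section~\ref{S9} contains an example showing that central projections must be restricted, and two questions.

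\section{Preliminaries}\label{S2}

All $C^*$-algebras are unital and non-zero, and ideals are closed and two-sided. We write $\A^{sa}$, $\A^+$ and $\A^{++}$ for the sets of self-adjoint, positive and positive invertible elements of $\A$, and $\Zc$ for the self-adjoint part of its centre. Scalars are identified with multiples of $1$. For $x,y\in\A^{sa}$ we put $x\circ y=\frac12(xy+yx)$ and $[x,y]=\{z\in\A^{sa}:x\leq z\leq y\}$, and $x_\pm$ are the positive and negative parts of $x$. We use standard facts on pure states and primitive ideals from \cite{Dixmier}, including Kadison's transitivity theorem.

\subsection{Operator intervals}
Throughout, $\Omega(\A)$ denotes one of the partially ordered sets
$$\A^{sa},\qquad \A^{+},\qquad \A^{++},$$
the choice being the same for all algebras. It is downward directed and satisfies $\Omega(\A)+\A^+=\Omega(\A)$. Every operator interval other than the closed bounded ones is order isomorphic or anti-isomorphic to one of these three sets \cite[Section 2.1]{ElKhatiri}. Our results on sentences therefore apply to all such intervals.

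\subsection{The regular monotone completion}
By Hamana's theorem \cite[Theorem 3.1]{Hamana}, $\A$ is a unital subalgebra of a monotone complete $C^*$-algebra $\overline{\A}$ in which
\begin{equation}\label{regular}
m=\sup\{x\in\A^{sa}:x\leq m\}=\inf\{x\in\A^{sa}:x\geq m\},\qquad m\in\overline{\A}^{sa}.
\end{equation}
Since $\overline{\A}$ is an $AW^*$-algebra \cite{SW}, every $a\in\A^+$ has a support projection $s(a)\in\overline{\A}$, characterized by
\begin{equation}\label{support}
ta=0\iff t\,s(a)=0,\qquad t\in\overline{\A}.
\end{equation}
Put $a_{(n)}=na(1+na)^{-1}$. Then $s(a)=\sup_n a_{(n)}$ in $\overline{\A}^{sa}$. Indeed, the supremum $e$ satisfies $0\leq e\leq s(a)$ and $0\leq a(1-e)a\leq a(1-a_{(n)})a\to0$, so $(1-e)s(a)=0$.

\subsection{Definability and codes}
A relation is \emph{definable} if it is given by a first-order formula \emph{that does not depend on the algebra}. Parameters are allowed only where we say so. Besides $(\Omega(\A),\leq)$ we consider the structure
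$$\Jo(\A)=(\A^{sa},+,\circ,\leq,1).$$
An additive order preserving map between self-adjoint parts is real linear. Hence $\Jo(\A)$ and $\Jo(\B)$ are isomorphic if and only if $\A$ and $\B$ are Jordan $^*$-isomorphic.

We use second-order arithmetic in the form $\Ar=(\R,+,\cdot,\leq,\N)$, where $\N$ is a predicate. Sequences of reals, continuous functions on $\R$ and sequences of operators on $\ell^2$ are coded by single reals in the usual way. Sets definable in $\Ar$ are projective.

A \emph{code} is a real $\gamma$ that codes a number $k\in\{0,1\}$ and a sequence of bounded operators on $\ell^2$. Let $\A_\gamma$ be the unital $C^*$-algebra generated by this sequence if $k=0$, and the von Neumann algebra generated by it if $k=1$. The relation $T\in\A_\gamma$, the algebraic operations and the order of operators are definable in $\Ar$. Consequently:
\begin{equation}\label{translate}
\text{every formula about $\Jo(\A_\gamma)$ translates into a formula of $\Ar$, uniformly in $\gamma$.}
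\end{equation}

\begin{defn}
A class $\K$ of $C^*$-algebras is \emph{describable} if there is a formula $\theta$ of $\Ar$, without parameters, such that $\K$ consists of the algebras $^*$-isomorphic to some $\A_\gamma$ with $\theta(\gamma)$.
\end{defn}

\begin{defn}\label{admissible}
An infinite-dimensional $C^*$-algebra is \emph{admissible} if either
\begin{enumerate}
\item[(a)] it is separable, has no non-zero commutative ideal, and has no central projection other than $0$ and $1$; or
\item[(b)] it is a factor with separable predual, which is singly generated as a von Neumann algebra if it is of type $\mathrm{II}_1$.
\end{enumerate}
\end{defn}

A commutative ideal is central, so (a) covers all infinite-dimensional separable prime algebras. According to the recent preprint \cite{OpenAI}, every $\mathrm{II}_1$ factor with separable predual is singly generated, which makes the proviso in (b) redundant. We keep it so that our proofs do not depend on that preprint.

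Call a code $\gamma$ admissible if $\A_\gamma$ is infinite-dimensional and satisfies (a) when $k=0$, and (b) when $k=1$. This condition is definable in $\Ar$, so the class of admissible algebras is describable.

\section{Statement of the main results}\label{S3}

The first two theorems need no separability.

\begin{thm}\label{addition}
There is a formula $\Eq(x,y;x',y')$ in the language $\{\leq\}$ such that the following are equivalent for every $C^*$-algebra $\A$.
\begin{enumerate}
\item $\A$ has no non-zero commutative ideal.
\item In $\Omega(\A)$, the formula $\Eq(x,y;x',y')$ holds if and only if $y-x=y'-x'$.
\item $\Omega(\A)$ satisfies the sentence $\Sigma_0$: for all $x\leq y$ and all $x'$ there is $y'$ with $\Eq(x,y;x',y')$.
\item Every order automorphism of $\Omega(\A)$ is affine.
\end{enumerate}
\end{thm}

The point of this theorem is (2). Condition (4) is included for comparison with \cite{ElKhatiri, Mori, Walsh}.

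\begin{thm}\label{product}
For $C^*$-algebras without non-zero commutative ideals, the set $\A^{++}$ and the map $(x,e)\mapsto xe^{-1}x$ on $\A^{sa}\times\A^{++}$ are definable in $(\A^{sa},+,\leq)$. Moreover, for every sentence $\tau$ in the language of $\Jo(\A)$ there is a sentence $\tau'$ in the language $\{\leq\}$ such that, for every $C^*$-algebra $\B$,
$$\Omega(\B)\models\tau'\iff \B\text{ has no non-zero commutative ideal and }\Jo(\B)\models\tau.$$
\end{thm}

Our principal result answers the first part of Problem~\ref{problem}.

\begin{thm}\label{main}
Let $\K$ be a describable class of admissible algebras. There is a sentence $\sigma$ in the language $\{\leq\}$ such that, for every $C^*$-algebra $\B$,
$$\Omega(\B)\models\sigma\iff \B\text{ is Jordan $^*$-isomorphic to a member of }\K.$$
Conversely, for every sentence $\sigma$, the admissible algebras $\B$ with $\Omega(\B)\models\sigma$ form a describable class that is closed under Jordan $^*$-isomorphisms.
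\end{thm}

\begin{cor}\label{examples}
\begin{enumerate}
\item Let $\A$ be the Cuntz algebra $\mathcal{O}_2$, the CAR algebra, the Jiang--Su algebra, $C_r^*(\mathbb{F}_2)$, $\mathcal{B}(\ell^2)$, the hyperfinite $\mathrm{II}_1$ factor or $L(\mathbb{F}_2)$. There is a sentence $\sigma_\A$ in the language $\{\leq\}$ such that a $C^*$-algebra $\B$ is $^*$-isomorphic to $\A$ if and only if $\Omega(\B)\models\sigma_\A$.
\item There is a sentence that holds in $\Omega(\B)$ if and only if $\B$ is infinite-dimensional, separable and simple. The same is true if nuclearity is added to these conditions.
\end{enumerate}
\end{cor}

Only countably many algebras can be isolated by single sentences. The next theorem applies to every admissible algebra. Recall that a map is an \emph{elementary embedding} if it preserves all first-order formulas.

\begin{thm}\label{embedding}
Let $\A$ be admissible, let $\B$ be any $C^*$-algebra, and let $\Phi:\A^{sa}\to\B^{sa}$ be an elementary embedding of partially ordered sets. Then $\Phi$ is surjective, and $\Phi(x)=bJ(x)b+c$ for some $b\in\B^{++}$, $c\in\B^{sa}$ and Jordan $^*$-isomorphism $J:\A\to\B$.
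\end{thm}

The second part of Problem~\ref{problem} has the following answer.

\begin{thm}\label{independence}
\begin{enumerate}
\item Assume $V=L$. If $\A$ is admissible, $\B$ is any $C^*$-algebra, and $\Omega(\A)$ and $\Omega(\B)$ are elementarily equivalent, then $\A$ and $\B$ are Jordan $^*$-isomorphic.
\item Assume that all projective sets have the Baire property. Then there are continuum many infinite-dimensional separable simple AF algebras $\A$, no two of them Jordan $^*$-isomorphic, for which the sets $\Omega(\A)$ are all elementarily equivalent.
\end{enumerate}
\end{thm}

Both assumptions are consistent relative to ZFC, by the theorems of G\"odel and of Shelah \cite{Shelah}. Thus the conclusion of (1) is independent of ZFC, already for simple AF algebras.

\section{Addition in operator intervals}\label{S4}

In this section $\Omega=\Omega(\A)$, and definability refers to $(\Omega,\leq)$. For $a\in\A^+$ put
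$$F(a)=\{c\in\A^+:s(a)c=c\},\qquad V(a)=F(a)-F(a).$$
Then $V(a)$ is a linear subspace. An element $c\geq0$ lies in $F(a)$ if and only if it is below a multiple of $s(a)$, and in that case $c\leq\|c\|s(a)$ and $F(c)\subseteq F(a)$. We compare $F(a)$ with the order-theoretic set
$$C(a)=\big\{c\in\A^+:[0,c']\cap[0,a]\neq\{0\}\text{ for every non-zero }c'\in[0,c]\big\}.$$

\begin{lem}\label{face}
An element $c\in\A^+$ belongs to $F(a)$ if and only if there is $u\in\A^+$ such that every upper bound of $C(a)\cap[0,u]$ in $\A^{sa}$ majorizes $c$.
\end{lem}

\begin{proof}
We first show that $C(a)\subseteq F(a)$. Put $q=1-s(a)$ and let $c\in\A^+\setminus F(a)$, so that $c^{1/2}qc^{1/2}\neq0$. By \eqref{regular} there is $x\in\A^{sa}$ with $x\leq c^{1/2}qc^{1/2}$ and $x_+\neq0$. Choose $\delta>0$ such that $h=\min\{(x-\delta)_+,1\}$ is non-zero, and put $r=c^{1/2}h$. Then
$$r^*qr\geq hxh\geq\delta h^2\geq\delta\|c\|^{-1}r^*r.$$
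In particular $c'=rr^*$ is a non-zero element of $[0,c]$. In a faithful representation of $\overline{\A}$, the displayed inequality says that $q$ is bounded below on the closure of the range of $r$. If $d\in[0,c']\cap[0,a]$, then the range of $d$ lies in this closure and in the kernel of $q$. Hence $d=0$, and $c\notin C(a)$.

Now suppose that $u$ is as in the statement. The set $C(a)\cap[0,u]$ is bounded above by $\|u\|s(a)$. So every element of $\A^{sa}$ above $\|u\|s(a)$ is above $c$, and \eqref{regular} gives $c\leq\|u\|s(a)$.

Conversely, let $c\in F(a)$ and take $u=\|c\|$. Positive elements below a multiple of $a$ belong to $C(a)$. Thus $\|c\|a_{(n)}\in C(a)\cap[0,u]$ for all $n$, and every upper bound of this set majorizes $\|c\|s(a)\geq c$.
\end{proof}

\begin{lem}\label{parallel}
For $x'\leq y'$ in $\Omega$, the relations $y-x\in F(y'-x')$ and $y-x\in V(y'-x')$ between elements of $\Omega$ are definable.
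\end{lem}

\begin{proof}
Since $x+\A^+\subseteq\Omega$, Lemma~\ref{face} shows that the set $x+F(y-x)$ is definable from $x\leq y$. Let $a=y-x\geq0$ and $a'=y'-x'$.

Suppose first that $x\leq x'$. We claim that $a\in F(a')$ if and only if every element of $x+F(a)$ lies below some element of $x'+F(a')$. Necessity is clear. For sufficiency, let $x+na\leq x'+c_n$ with $c_n\in F(a')$. With $q=1-s(a')$ we get $n\,qaq\leq q(x'-x)q$ for all $n$. So $qaq=0$ and $a\in F(a')$.

In general, $a\in F(a')$ if and only if, for all $x_0\leq y_0$ in $\Omega$ with $x_0\leq x$ and $x_0\leq x'$,
$$y_0-x_0\in F(a)\ \Longrightarrow\ y_0-x_0\in F(a').$$
Both sides of this implication are definable by the first case. Finally, $y-x\in V(a')$ if and only if there is $z\in\Omega$ with $z-x,\,z-y\in F(a')$.
\end{proof}

Every self-adjoint element is a difference of two elements of $\Omega$. Hence the following relation $S(x,y;x',y')$ is definable: there are $a,b\in\A^+$ such that
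$$V(a)\cap V(b)=\{0\},\qquad y-x,\ y'-x'\in V(a),\qquad x'-x,\ y'-y\in V(b).$$
It implies $y-x=y'-x'$, because $(y-x)-(y'-x')=(x'-x)-(y'-y)$. Regard $S$ as a relation between the pairs $(x,y)$ and $(x',y')$, and let $S^6$ be its sixfold composite. Call $v\in\A^+$ \emph{movable} if $S^6(x,x+v;x',x'+v)$ for all $x,x'\in\Omega$. Clearly $0$ is movable.

\begin{lem}\label{movable}
Let $w\in\A$, $e\in[0,1]$ and $v\in\A^+$ satisfy
$$\|w\|\leq1,\qquad w^2=0,\qquad ww^*e=e,\qquad ev=v.$$
Then $v$ is movable.
\end{lem}

\begin{proof}
We have $we=wv=0$, so $e$ and $w^*ew$ are orthogonal positive contractions. The elements
$$f_1=1-e-w^*ew,\qquad f_2=\tfrac12(1+w^*)e(1+w),\qquad f_3=\tfrac12(1-w^*)e(1-w)$$
are therefore positive, and their sum is $1$. Put $t_1=s(v)$, $t_2=ww^*-w$ and $t_3=ww^*+w$. Direct computation, together with $f_1v=0$ and \eqref{support}, gives
$$t_jv=v,\qquad t_jf_j=0,\qquad j=1,2,3.$$
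Let $g\in\A^{++}$ be so close to $1$ that $\|t_j-gt_jg^{-1}\|<1$ for all $j$. If $y\in V(v)\cap V(gf_jg)$, then \eqref{support} yields $t_jy=y$ and $gt_jg^{-1}y=0$, whence $y=0$. Thus
\begin{equation}\label{transverse}
V(v)\cap V(gf_jg)=\{0\}=V(v)\cap V(f_j).
\end{equation}
Given $x,x'\in\Omega$, take $g=(1+(x'-x)/\lambda)^{1/2}$ with $\lambda>0$ large. Starting from $x$, add the three elements $\lambda gf_jg$ one at a time to reach $x'+\lambda$. Then subtract the three elements $\lambda f_j$ one at a time to reach $x'$. Each intermediate point is above $x$ or above $x'$, so it lies in $\Omega$. By \eqref{transverse}, consecutive points $z,z'$ satisfy $S(z,z+v;z',z'+v)$.
\end{proof}

If $\A$ has no non-zero commutative ideal, then its irreducible representations of dimension at least two form a faithful family. Indeed, the intersection of their kernels is an ideal all of whose irreducible representations are one-dimensional.

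\begin{lem}\label{enough}
If $\A$ has no non-zero commutative ideal, then every $a\in\A^{++}$ is the supremum in $\A^{sa}$ of the movable elements below it.
\end{lem}

\begin{proof}
Let $b\in\A^{sa}$ with $a\not\leq b$. We must find a movable $v\leq a$ with $v\not\leq b$. Choose an irreducible representation $\pi$ of dimension at least two and a vector $\zeta$ with $\langle\pi(a)\zeta,\zeta\rangle>\langle\pi(b)\zeta,\zeta\rangle$. Scale $\zeta$ so that $\xi=\pi(a)\zeta$ is a unit vector, and take a unit vector $\xi'\perp\xi$.

By transitivity there are $h,y\in\A^{sa}$ such that $\pi(h)\xi=\xi$, $\pi(h)\xi'=-\xi'$, and $\pi(y)$ interchanges $\xi$ and $\xi'$. Put $w_0=h_+yh_-$ and $m=w_0w_0^*$. Then $w_0^2=0$, $w_0m=0$ and $\pi(m)\xi=\xi$. By functional calculus, define
$$w=\max\{m,\tfrac14\}^{-1/2}w_0,\qquad e=\min\{(4m-1)_+,1\},\qquad e_0=(2m-1)_+.$$
Then $w^2=0$, $ww^*=\min\{4m,1\}$, $ww^*e=e$, $ee_0=e_0$ and $\pi(e_0)\xi=\xi$. For $k\in\N$ let
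$$v_k=a-a(a+ke_0)^{-1}a=ke_0(a+ke_0)^{-1}a.$$
The first expression shows that $0\leq v_k\leq a$, and the second that $ev_k=v_k$. So $v_k$ is movable by Lemma~\ref{movable}. If $a\geq\varepsilon>0$, then
$$\langle\pi(a-v_k)\zeta,\zeta\rangle=\langle\pi(a+ke_0)^{-1}\xi,\xi\rangle\leq\langle\pi(\varepsilon+ke_0)^{-1}\xi,\xi\rangle=\frac1{\varepsilon+k}.$$
Hence $v_k\not\leq b$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{addition}]
For $x\leq y$ and $x'\leq y'$ in $\Omega$, let $D$ be the set of all $v\in[0,y-x]\cap[0,y'-x']$ with $S^6(x,x+v;x',x'+v)$. The set $x+D$ is definable from $x,y,x',y'$: it consists of those $z\in[x,y]$ for which $S^6(x,z;x',z')$ holds for some $z'\in[x',y']$. The same applies to $x'+D$. Let $T(x,y;x',y')$ say that
$$x\leq y,\qquad x'\leq y',\qquad y=\sup(x+D),\qquad y'=\sup(x'+D).$$
As $0\in D$, these suprema are the same in $\Omega$ and in $\A^{sa}$. So $T$ implies $y-x=\sup D=y'-x'$. Define
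$$\Eq(x,y;x',y')\iff\exists z\,\exists z'\ \big(T(x,z;x',z')\text{ and }T(y,z;y',z')\big).$$
In every $C^*$-algebra, $\Eq(x,y;x',y')$ implies $y-x=y'-x'$.

$(1)\Rightarrow(2)$. By Lemma~\ref{enough}, $T(x,y;x',y')$ holds whenever $y-x=y'-x'\in\A^{++}$. For arbitrary $y-x=y'-x'$, take $z=x+\lambda$ and $z'=x'+\lambda$ with $\lambda$ large.

$(2)\Rightarrow(3)$ is clear.

$(2)\Rightarrow(4)$. An order automorphism $\Phi$ preserves $\Eq$. So $y-x\mapsto\Phi(y)-\Phi(x)$ is a well defined, additive and order preserving map on $\A^{sa}$, and hence linear.

Finally, suppose that $I$ is a non-zero commutative ideal, and take $0\neq e\in I^+$. An irreducible representation of $\A$ either vanishes on $I$ or is a character, so $e$ is central. Consider
$$\Phi(x)=x+e(x-1)_+,\qquad\Psi(x)=x-e(1+e)^{-1}(x-1)_+.$$
In a representation vanishing on $I$, both maps act as the identity. At a character they act as mutually inverse increasing functions fixing $(-\infty,1]$ pointwise. Hence $\Phi$ is an order automorphism of $\Omega$. It maps $\frac12,1,\frac32$ to $\frac12,1,\frac32+\frac e2$. So (4) fails, and $\Eq(\frac12,1;1,\frac32)$ is false, which shows that (3) fails.
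\end{proof}

\section{The Jordan product}\label{S5}

In this section definability refers to $(\A^{sa},+,\leq)$.

\begin{lem}\label{orth}
Let $u\in\A^{++}$ and $c,d\in\A^+$. Then $cu^{-1}d=0$ if and only if $c'+d'\leq u$ for all $c'\in F(c)\cap[0,u]$ and $d'\in F(d)\cap[0,u]$.
\end{lem}

\begin{proof}
The second condition is definable by Lemma~\ref{face}. After applying the automorphism $x\mapsto u^{-1/2}xu^{-1/2}$ we may thus assume $u=1$. If $cd=0$, then $s(c)s(d)=0$, and $c'+d'\leq s(c)+s(d)\leq1$. Conversely, the condition gives $d/(1+\|d\|)\leq1-c_{(n)}$ for all $n$. Since $c(1-c_{(n)})c\to0$, we obtain $cdc=0$, and so $cd=0$.
\end{proof}

\begin{lem}\label{central}
An element $z\in\A^{sa}$ is central if and only if $czd=0$ for all $c,d\in\A^+$ with $cd=0$.
\end{lem}

\begin{proof}
Necessity is clear. Conversely, let $\pi$ be irreducible and let $\xi\perp\eta$ be unit vectors. Choose $h\in\A^{sa}$ with $\pi(h)\xi=\xi$ and $\pi(h)\eta=-\eta$. From $h_+zh_-=0$ we get $\langle\pi(z)\eta,\xi\rangle=0$. So $\pi(z)$ is a scalar.
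\end{proof}

\begin{lem}\label{multiple}
For $a,b\geq1$, the relation $b\in\Zc a^2$ is definable.
\end{lem}

\begin{proof}
By Lemma~\ref{orth} it suffices to show that $b\in\Zc a^2$ is equivalent to the following condition.
\begin{quote}
Let $c,c',d\in\A^+$. If $da^{-1}c=0$, and $ya^{-1}c'=0$ for every $y\in\A^+$ with $yc=0$, then $db^{-1}c'=0$.
\end{quote}
Suppose that $b\in\Zc a^2$, and let $c,c',d$ satisfy the hypotheses. The element $y=a^{-1}da^{-1}$ satisfies $yc=0$. Hence $da^{-2}c'=0$, and so $db^{-1}c'=0$.

Conversely, assume the condition, and let $y_0,c\in\A^+$ with $y_0c=0$. The hypotheses hold for $c'=aca$ and $d=ay_0a$. Therefore $y_0(ab^{-1}a)c=0$. By Lemma~\ref{central}, $ab^{-1}a$ is central.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Let $\A$ have no non-zero commutative ideal. We first use $1$ as a parameter. Let $Q(u,b)$ be the definable relation
$$u\geq1,\qquad b\geq1,\qquad b\in\Zc u^2,\qquad b+2u+1\in\Zc(u+1)^2.$$
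Then $Q(u,u^2)$ holds for all $u\geq1$. If $Q(u,b)$ holds and $\pi$ is irreducible, there are scalars $\lambda,\mu$ with
$$\pi(b)=\lambda\pi(u)^2,\qquad(\lambda-1)\pi(u)^2=(\mu-1)\pi(u+1)^2.$$
As $t\mapsto t/(t+1)$ is injective on $[1,\infty)$, it follows that $\pi(b)=\pi(u)^2$ unless $\pi(u)$ is a scalar.

We claim that $y=x^2$ if and only if, for every $u$ with $u\pm x\geq1$, there are $b_1,b_2,b_3$ such that
$$Q(u-x,b_1),\quad Q(u,b_2),\quad Q(u+x,b_3),\quad 2y=b_1-2b_2+b_3.$$
For necessity, take the squares. For sufficiency, let $\pi$ be irreducible of dimension at least two. The set of $u$ with $u\pm x\geq1$ has non-empty interior, so it is not covered by three proper closed affine subspaces. We can thus choose $u$ so that none of $\pi(u)$, $\pi(u\pm x)$ is a scalar, and then $\pi(y)=\pi(x)^2$. These representations form a faithful family, so $y=x^2$. Polarization defines $\circ$.

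Now replace the parameter $1$ by $e\in\A^{++}$. The automorphism $x\mapsto e^{1/2}xe^{1/2}$ maps $1$ to $e$. So the same formulas define the map $x\mapsto xe^{-1}x$, and a structure $\Jo_e(\A)$ onto which this automorphism carries $\Jo(\A)$.

In $\Jo(\A)$, an element $a$ is invertible if and only if $aya=1$ for some $y$, and $aya=2a\circ(a\circ y)-a^2\circ y$. Hence there is a formula $\iota(a,e)$ which, \emph{whenever $e\in\A^{++}$}, says that $a\in\A^{++}$. The set $\A^{++}$ is cofinal and upward closed, so
$$a\in\A^{++}\iff\exists e_0\ \forall e\geq e_0\ \iota(a,e).$$
This formula has no parameters.

By Theorem~\ref{addition}, the ordered group $\A^{sa}$ is interpreted in $\Omega(\A)$ as the set of pairs modulo $\Eq$, with $(x,y)$ standing for $y-x$. Such a pair is positive when $x\leq y$. Any two classes have representatives of the form $(x,y)$ and $(y,z)$, and their sum is the class of $(x,z)$. So we may take for $\tau'$ the sentence saying that $\Sigma_0$ holds and that $\Jo_e(\B)\models\tau$ for all $e\in\B^{++}$.
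\end{proof}

\section{Arithmetic in $C^*$-algebras}\label{S6}

From now on definability refers to $\Jo(\A)$. The expression $xyz+zyx$ is a Jordan polynomial. Therefore the following are definable: invertibility; the relation $cd=0$ for $c,d\geq0$, which means $cdc=0$; the map $x\mapsto x_+$; and the set $\Zc$, by Lemma~\ref{central}, since $czd=0$ means $czd^2zc=0$.

Say that a real number $\lambda\geq0$ \emph{passes} a set $L\subseteq\R$ if the following implication holds:
$$\big(0\in L,\text{ and }\mu+1\in L\text{ for all }\mu\in L\text{ with }\mu<\lambda\big)\ \Longrightarrow\ \lambda\in L.$$
A natural number passes every set. Any other $\lambda\geq0$ fails to pass $\{0,1,\dots,\lceil\lambda\rceil\}$.

\begin{prop}\label{arithmetic}
There is a sentence $\Sigma_1$, true in $\Jo(\A)$ for every admissible $\A$, such that the subsets $\R$ and $\N$ of $\A^{sa}$ are definable in all $C^*$-algebras satisfying $\Sigma_1$.
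\end{prop}

\begin{proof}
Let $\A$ be any $C^*$-algebra, and write $\Zc=C(X,\R)$ with $X$ compact Hausdorff. The zero set of $f\in\Zc$ is a single point $p$ if and only if $f$ is not invertible and, for each $g\in\Zc$, at least one of $f^2+g^2$ and $f^2+(1-g)^2$ is invertible. Call such a point \emph{visible}. We can quantify over visible points by quantifying over these $f$. The relation $g(p)=0$ means that $f^2+g^2$ is not invertible, and $g(p)>0$ means that $g_+(p)\neq0$. So both are definable.

For a visible $p$ and $h,u,v\in\Zc$, let $Y$ be the set of visible points $q$ with $h(q)=0$ and $v(q)>0$. Let $L_p(h,u,v)$ be the intersection of the closures of the sets $(u/v)(U\cap Y)$, where $U$ runs over the neighbourhoods of $p$. For $t\in\Zc$, we have $t(p)\in L_p(h,u,v)$ if and only if, for every $\varepsilon\in\Zc$ with $\varepsilon(p)>0$, there is $q\in Y$ with
$$|u(q)-t(q)v(q)|<\varepsilon(q)v(q).$$
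Necessity follows from continuity. For sufficiency, take $\varepsilon$ small and supported in a small neighbourhood of $p$. Thus the set
$$D=\{t\in\Zc: t\geq0,\text{ and $t(p)$ passes $L_p(h,u,v)$ for all visible $p$ and all }h,u,v\}$$
is definable. So is $D'=\{(t-t')(1+t'')^{-1}:t,t',t''\in D\}$. We always have $\N\subseteq D$ and $\Q\subseteq D'$.

The first clause of $\Sigma_1$ says that $D'$ is totally ordered. A self-adjoint element comparable with every rational is a scalar. So this clause implies that $\Q\subseteq D'\subseteq\R$, and that $\R$ is the definable set of elements comparable with all members of $D'$.

If $\A$ is admissible, then $X$ is connected and metrizable. If $X$ is a point, the clause is trivial. Otherwise every $p\in X$ is visible and is the limit of a sequence of distinct points $q_k\neq p$. Let $h$ be the distance to $\{p,q_1,q_2,\dots\}$, and let $v$ be the distance to $p$. By Tietze's theorem there is $u\in\Zc$ such that $u(q_k)/v(q_k)$ runs periodically through $\{0,\dots,n\}$. Then $L_p(h,u,v)=\{0,\dots,n\}$. So every element of $D$ is integer valued, hence constant, and the clause holds.

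Assume the first clause. For $a,h\in\A^{sa}$ put
$$L(a,h)=\{\lambda\in\R:h^2+(a-\lambda)^2\text{ is not invertible}\}.$$
Let $N$ be the definable set of scalars $\lambda\geq0$ that pass every $L(a,h)$. It contains $\N$. The second clause of $\Sigma_1$ says that distinct elements of $N$ differ by at least $1$, which is equivalent to $N=\N$.

An infinite-dimensional $C^*$-algebra has a self-adjoint element $x$ with infinite spectrum. Choose distinct spectral values $\mu_0,\dots,\mu_n$ and a real polynomial $f$ with $f(\mu_j)=j$. For $a=f(x)$ and $h=\prod_j(x-\mu_j)$ we get $L(a,h)=\{0,\dots,n\}$. So the second clause holds in admissible algebras.
\end{proof}

In an algebra satisfying $\Sigma_1$ we may therefore use all formulas of $\Ar$. The norm of self-adjoint elements is definable as well.

\begin{lem}\label{calculus}
In algebras satisfying $\Sigma_1$, the relation $b=f(a)$ between $a,b\in\A^{sa}$ and a real coding a continuous function $f:\R\to\R$ is definable.
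\end{lem}

\begin{proof}
For a bounded open interval $I=(\alpha,\beta)$ put $k_I(a)=((a-\alpha)(\beta-a))_+$. We show that $b=f(a)$ if and only if $k_I(a)k_J(b)=0$ for all bounded open intervals $I,J$ with $f(I)\cap J=\emptyset$. Necessity is clear. Conversely, in a faithful representation the condition says that the spectral projections $\chi_I(a)$ and $\chi_J(b)$ are orthogonal. Taking unions of intervals, we obtain for every real $\lambda$
$$\chi_{(-\infty,\lambda)}(f(a))\leq\chi_{(-\infty,\lambda]}(b),\qquad\chi_{(-\infty,\lambda)}(b)\leq\chi_{(-\infty,\lambda]}(f(a)).$$
By right continuity, $f(a)$ and $b$ have the same spectral resolution.
\end{proof}

In particular, the map $(a,n)\mapsto a^n$ on $\A^{sa}\times\N$ is definable.

\section{Coordinates on admissible algebras}\label{S7}

This section is devoted to the following result.

\begin{prop}\label{coordinates}
There is a formula $\rho(r,x,\mathbf{p})$ such that, for every admissible $\A$ and a suitable tuple $\mathbf{p}$ in $\A^{sa}$, it defines in $\Jo(\A)$ a map $r\mapsto x$ from a subset of $\R$ onto $\A^{sa}$.
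\end{prop}

We give one formula for separable algebras, one for properly infinite factors and one for $\mathrm{II}_1$ factors. An extra parameter selects among them. We shall twice use the following remark.

\begin{rem}\label{functionals}
It suffices to find a sequence $(\ell_n)$ of functionals that separates the points of $\A^{sa}$ and for which $(n,x)\mapsto\ell_n(x)$ is definable with parameters. We then let $\rho$ say that $r$ codes the sequence $(\ell_n(x))$.
\end{rem}

\subsection{Separable algebras}
Let $\A$ be separable. Say that $h\in\A^+$ \emph{exposes} a state $\varphi$ if $\varphi$ is the only state vanishing at $h$. Such a state is pure. Conversely, let $\varphi$ be pure with left kernel $L$, and let $(x_n)_{n\geq1}$ be dense in the unit ball of $L$. A state vanishing at $h=\sum2^{-n}x_n^*x_n$ vanishes on $L+L^*=\ker\varphi$. So the contraction $h$ exposes $\varphi$.

By compactness of the state space, all states vanishing at $h\geq0$ take the value $\lambda$ at $x\in\A^{sa}$ if and only if
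\begin{equation}\label{value}
\text{for every real $\varepsilon>0$ there is a real $t>0$ with }\pm(x-\lambda)\leq\varepsilon+th.
\end{equation}
Thus $h$ exposes a state if and only if it is not invertible and each $x$ satisfies \eqref{value} for some $\lambda$. In a separable admissible algebra we can therefore quantify over pure states and evaluate them.

A pure state $\varphi$ is a \emph{peak} of $a\in\A^{sa}$ if there is $c\in\A^{sa}$ such that $\varphi(c)>0$, and $\psi(a)<\varphi(a)$ for every pure state $\psi\neq\varphi$ with $\psi(c)>0$. A peak is the unique maximum point of $\psi\mapsto\psi(a)$ on some member of a fixed countable base of the pure state space. So $a$ has at most countably many peaks.

\begin{lem}\label{peaks}
Every separable $C^*$-algebra contains a positive element $a$ such that the GNS representations of the peaks of $a$ form a faithful family.
\end{lem}

\begin{proof}
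The primitive ideal space $\Prim\A$ is a second countable Baire space, and the functions $P\mapsto\|x+P\|$ are lower semicontinuous. Letting $x$ run through a dense sequence, we see that the points at which all these functions are continuous form a dense set; cf.\ \cite[3.9.4]{Dixmier}. Choose distinct such points $P_1,P_2,\dots$ forming a finite or infinite dense sequence. Any two of them have disjoint neighbourhoods, since some $x$ belongs to one and not to the other. Let $\pi_n$ be irreducible with kernel $P_n$. The family $(\pi_n)$ is faithful.

For an open set $U\subseteq\Prim\A$, let $I_U$ be the corresponding ideal. For a pure state $\psi$, let $P_\psi$ be the kernel of its GNS representation. Then $\psi$ vanishes on $I_U$ if and only if $P_\psi\notin U$.

We construct $d_n\in\A^+$, open sets $U_n\ni P_n$, vector states $\varphi_n$ of $\pi_n$, and elements $k_n$ exposing $\varphi_n$, such that, with $a_n=d_1+\dots+d_n$,
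\begin{enumerate}
\item[(i)] $\varphi_n(a_n)-\psi(a_n)=\psi(k_n)$ for every pure $\psi$ with $P_\psi\in U_n$;
\item[(ii)] $\|d_n\|\leq2^{-n}$, and $d_n\leq2^{-n}k_i$ for $i<n$.
\end{enumerate}

At stage $n$, write $b=a_{n-1}$, with $a_0=0$. Choose disjoint open sets $U\ni P_n$ and $W\supseteq\{P_1,\dots,P_{n-1}\}$. The states vanishing on $I_W$ form a compact set that contains no $\varphi_i$ with $i<n$. So there is $\delta\in(0,1]$ with $\psi(k_i)\geq\delta$ for all these states $\psi$ and all $i<n$. Put $\varepsilon=2^{-n}\delta/4$ and $r=\|\pi_n(b)\|$. Choose an open set $U_n$ with $P_n\in U_n\subseteq U$ on which $\|b+P\|\leq r+\varepsilon$.

Take a unit vector $\eta$ in the spectral subspace of $\pi_n(b)$ for $[r-\varepsilon,r]$, and let $\omega$ be its vector state. Choose positive contractions $h_0\in\A$ and $c\in I_{U_n}$ such that $1-h_0$ exposes $\omega$ and $\pi_n(c)\eta=\eta$. The latter is possible by transitivity. Let $f:\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,r-2\varepsilon]$ and to $1$ on $[r-\varepsilon,\infty)$. Put
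$$h=f(b)\,c\,h_0\,c\,f(b)\in I_{U_n}.$$
Then $0\leq h\leq1$ and $\omega(h)=1$. If a state takes the value $1$ at $h$, then its cyclic vector is fixed by the positive contractions $f(b)$, $c$ and $h_0$ in turn. So $1-h$ exposes $\omega$. Now let
$$y=\max\{r+2\varepsilon-b,\varepsilon\},\qquad d_n=y^{1/2}hy^{1/2},\qquad k_n=y^{1/2}(1-h)y^{1/2}.$$
Since $y$ is invertible, $k_n$ exposes the vector state $\varphi_n$ obtained by normalizing $\pi_n(y)^{-1/2}\eta$.

Modulo any $P\in U_n$ we have $y=r+2\varepsilon-b$, and hence $k_n=r+2\varepsilon-a_n$. This gives (i). Next,
$$\|d_n\|\leq\|yf(b)^2\|\leq4\varepsilon=2^{-n}\delta.$$
Let $\psi$ be pure. If $P_\psi\notin U_n$, then $\psi(d_n)=0$. Otherwise $\psi$ vanishes on $I_W$, and $\psi(d_n)\leq2^{-n}\delta\leq2^{-n}\psi(k_i)$ for $i<n$. This gives (ii).

Put $a=\sum_nd_n$. By (ii), $\varphi_i(d_n)=0$ for $n>i$. So for pure $\psi\neq\varphi_i$ with $P_\psi\in U_i$,
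$$\varphi_i(a)-\psi(a)=\psi(k_i)-\sum_{n>i}\psi(d_n)\geq\tfrac12\psi(k_i)>0.$$
Any positive element of $I_{U_i}$ at which $\varphi_i$ does not vanish shows that $\varphi_i$ is a peak of $a$.
\end{proof}

Let $\xi$ be a unit vector in a separable Hilbert space $\Hs$, and put $\Hs_\xi=\{\eta:\langle\eta,\xi\rangle\in\R\}$. For a bounded self-adjoint operator $C$, let $K(C)\subseteq\Hs_\xi$ be the closed \emph{real} span of the vectors $C^j\xi$, $j\geq0$. Call a pair $(C,C')$ \emph{spanning} if $K(C)+K(C')$ is dense in $\Hs_\xi$.

\begin{lem}\label{spanning}
Let $\pi$ be an irreducible representation of $\A$ on $\Hs$. The pairs $(c,c')$ for which $(\pi(c),\pi(c'))$ is spanning form a comeagre subset of $\A^{sa}\times\A^{sa}$.
\end{lem}

\begin{proof}
We first show that any pair $(C,C')$ of self-adjoint operators is a norm limit of spanning pairs. A self-adjoint operator can be approximated in norm by a diagonal operator with distinct eigenvalues, and the cyclic vectors of the latter are dense. After conjugating by unitaries close to $1$, we may thus assume that $\xi$ is cyclic for $C$ and for $C'$. Then $K(C)$ and $K(C')$ are the fixed spaces of antiunitary involutions $J$ and $J'$. Their orthogonal complements for $\operatorname{Re}\langle\cdot,\cdot\rangle$ are $iK(C)$ and $iK(C')$.

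Let $u_t$ be the unitary that fixes $\xi$ and equals $e^{it}$ on $\xi^\perp$. Then $K(u_tC'u_t^*)=u_tK(C')$. If $K(C)\cap u_tK(C')\neq\R\xi$, this intersection contains a non-zero $\eta\perp\xi$, and $J'J\eta=e^{-2it}\eta$. The unitary $J'J$ has only countably many eigenvalues. So there are arbitrarily small $t$ for which the intersection is $\R\xi$. For these $t$, the real orthogonal complement of $K(C)+u_tK(C')$ is $i\R\xi$, and $(C,u_tC'u_t^*)$ is spanning.

Fix $\eta\in\Hs_\xi$ and $\varepsilon>0$. Consider the pairs $(c,c')$ such that $\|\eta-\pi(p(c)+q(c'))\xi\|<\varepsilon$ for some real polynomials $p,q$. They form an open set. This set is dense by the above and Kaplansky's density theorem, since a self-adjoint operator of norm at most $\delta$ is a strong limit of operators $\pi(d)$ with $d\in\A^{sa}$ and $\|d\|\leq\delta$. Now intersect over countably many $\eta$ and $\varepsilon$.
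\end{proof}

\begin{proof}[Proof of Proposition \ref{coordinates} for separable algebras]
Take $a$ as in Lemma~\ref{peaks}. List all its peaks $\varphi_m$ without repetition, and let $(\pi_m,\xi_m)$ be their GNS representations. By Baire's theorem there is $b\in\A^{sa}$ for which the numbers $\varphi_m(b)$ are distinct. Let the real $s$ code this finite or infinite sequence. Then $\varphi_m$ is the unique peak of $a$ whose value at $b$ is the $m$-th term of $s$. So $(m,x)\mapsto\varphi_m(x)$ is definable from $a,b,s$.

By Lemma~\ref{spanning} there are $c,c'\in\A^{sa}$ such that $(\pi_m(c),\pi_m(c'))$ is spanning with respect to $\xi_m$ for every $m$. Put $y_{2j}=c^j$ and $y_{2j+1}=(c')^j$. By Lemma~\ref{calculus}, the family
$$\ell_{m,j,k}(x)=\varphi_m(y_jxy_k+y_kxy_j)$$
is definable from $a,b,s,c,c'$. Suppose that all these functionals vanish at $x\in\A^{sa}$. Then $\langle\pi_m(x)\eta,\eta\rangle=0$ for $\eta$ in the real span of the vectors $\pi_m(y_j)\xi_m$, and hence whenever $\langle\eta,\xi_m\rangle$ is real. Every vector is a scalar multiple of such an $\eta$. So $\pi_m(x)=0$ for all $m$, and $x=0$. Remark~\ref{functionals} applies.
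\end{proof}

\subsection{Factors}
Let $\M$ be an admissible factor. We represent its elements by pairs of self-adjoint elements, and first recover the associative product.

Write $\M=\mathcal{N}\otimes\mathrm{M}_2(\mathbb{C})$. Let $\sigma_0=1$, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, with $\sigma_1\sigma_2=i\sigma_3$. The set $\mathcal{N}^{sa}$ is defined by the equations $\sigma_kx\sigma_k=x$. Each element of $\M^{sa}$ is uniquely of the form $\sum_{k=0}^3x_k\circ\sigma_k$ with $x_k\in\mathcal{N}^{sa}$, and
$$xy=x\circ y-i\,\big((x\circ\sigma_1)\circ(y\circ\sigma_2)\big)\circ\sigma_3,\qquad x,y\in\mathcal{N}^{sa}.$$
Hence all the $^*$-algebra operations of $\M$ are definable from $\sigma_1,\sigma_2,\sigma_3$. Every unitary $u\in\M$ is of the form $e^{ih}$ with $h\in\M^{sa}$. By Lemma~\ref{calculus}, the sequence $(u^n)_{n\in\mathbb{Z}}$ is definable from $h$.

\begin{proof}[Proof of Proposition \ref{coordinates} for properly infinite factors]
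Represent $\M$ on a separable Hilbert space with a cyclic and separating vector $\xi$. Let $(y_n)_{n\in\N}$ be strongly dense in the unit ball of $\M^{sa}$. As $\M$ is properly infinite, it contains a unitary $u$ and an isometry $v$ such that the isometries $u^nv$ have mutually orthogonal ranges. Put $Y=\sum_nu^nvy_nv^*u^{-n}$. Then $y_n=v^*u^{-n}Yu^nv$, so the sequence $(y_n)$ is definable with parameters.

Let $\rho$ say that $r$ codes a scalar $\lambda$ and a sequence $(n_k)$ in $\N$, and that there is $w\in\M^+$ with zero annihilator in $\M$ such that
$$\|(\lambda y_{n_k}-x)w\|\to0.$$
Such a $w$ has dense range, so $\lambda y_{n_k}\to x$ strongly. Thus $r$ determines $x$.

Given $x\in\M^{sa}$, choose $\lambda$ and $(n_k)$ so that $d_k=\lambda y_{n_k}-x$ satisfies $\|d_k\xi\|\leq4^{-k}$. Let $S_n=1+\sum_{k\leq n}4^kd_k^2$. The sequence $(S_n^{-1})$ decreases strongly to $w^2$ for some $w\in\M^+$. From $w^2\leq(1+4^kd_k^2)^{-1}$ we get $\|d_kw\|\leq2^{-k}$. It remains to show that $w$ is injective. Let $w\zeta=0$. For $\eta$ in the dense subspace $\M'\xi$, the numbers $\langle S_n\eta,\eta\rangle$ are bounded, and so
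$$|\langle\zeta,\eta\rangle|^2\leq\langle S_n^{-1}\zeta,\zeta\rangle\langle S_n\eta,\eta\rangle\to0.$$
Hence $\zeta=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coordinates} for $\mathrm{II}_1$ factors]
An element of $\M$ has trace zero if and only if it is a sum of ten commutators \cite{FH}. So the trace $\operatorname{tr}$ is definable with parameters. Suppose that a sequence $(b_k)$ is definable with parameters. Then so is an enumeration of its finite linear combinations over $\Q+i\Q$, because
$$z=\sum_{k\leq n}\lambda_kb_k\iff\operatorname{tr}(zx)=\sum_{k\leq n}\lambda_k\operatorname{tr}(b_kx)\text{ for all }x\in\M,$$
and finite sums of scalars are definable in $\Ar$.

Let $\mathcal{R}\subseteq\M$ be a hyperfinite $\mathrm{II}_1$ subfactor. It is generated by unitaries $u,v$ with $uv=e^{2\pi i\alpha}vu$, where $\alpha$ is irrational. The span of $W=\{u^jv^k:j,k\in\mathbb{Z}\}$ is a weakly dense $^*$-subalgebra of $\mathcal{R}$. Let $g_1,g_2$ be self-adjoint generators of $\M$, and let $g_0=1$. Let $E_0$ be the set of real parts of the $(\Q+i\Q)$-linear combinations of the elements $wg_jw'$, with $w,w'\in W$. By the first paragraph and Lemma~\ref{calculus}, the countable set
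$$\{wy^nw':w,w'\in W,\ y\in E_0,\ n\geq1\}$$
has an enumeration $(z_k)$ that is definable with parameters. We show that its $\sigma$-weakly closed span $\mathcal{X}$ is $\M$. Remark~\ref{functionals} then applies to the functionals $x\mapsto\operatorname{tr}(xz_k)$.

The space $\mathcal{X}$ is an $\mathcal{R}$-bimodule. Let $E$ be the span of the sets $\mathcal{R}g_j\mathcal{R}$. By Kaplansky's density theorem, each self-adjoint $y\in E$ is a strong limit of a bounded sequence in $E_0$, so $y^n\in\mathcal{X}$. For self-adjoint $y_1,y_2\in E$, the polynomial $t\mapsto(y_1+ty_2)^n$ takes values in $\mathcal{X}$ for real $t$, and hence for $t=i$. Thus $y^n\in\mathcal{X}$ for all $y\in E$.

Let $x_1,\dots,x_n\in E$. Choose matrix units $(e_{j,k})_{0\leq j,k\leq n}$ in $\mathcal{R}$ with $\sum_je_{j,j}=1$. For indices $j_0,\dots,j_n$, put
$$y=\sum_{k=1}^ne_{k-1,j_{k-1}}\,x_k\,e_{j_k,k}\in E.$$
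Then
$$e_{j_0,j_0}x_1e_{j_1,j_1}x_2\cdots x_ne_{j_n,j_n}=e_{j_0,0}\,y^n\,e_{n,j_n}\in\mathcal{X}.$$
Summing over the indices gives $x_1\cdots x_n\in\mathcal{X}$. Hence $\mathcal{X}=\M$.
\end{proof}

\section{The reduction to second-order arithmetic}\label{S8}

For $C^*$-algebras $\B,\A$ and tuples $\mathbf{p}$ in $\B^{sa}$ and $\mathbf{p}'$ in $\A^{sa}$, let $\Gamma(\mathbf{p},\mathbf{p}')$ be the set of pairs $(x,x')\in\B^{sa}\times\A^{sa}$ such that, for some $r\in\R$,
$$\Jo(\B)\models\rho(r,x,\mathbf{p})\qquad\text{and}\qquad\Jo(\A)\models\rho(r,x',\mathbf{p}').$$

\begin{lem}\label{graph}
Let $\A$ be admissible. Then $\B$ is Jordan $^*$-isomorphic to $\A$ if and only if some $\Gamma(\mathbf{p},\mathbf{p}')$ is the graph of an isomorphism of $\Jo(\B)$ onto $\Jo(\A)$.
\end{lem}

\begin{proof}
Sufficiency is clear. If $J:\Jo(\B)\to\Jo(\A)$ is an isomorphism, choose $\mathbf{p}'$ by Proposition~\ref{coordinates} and put $\mathbf{p}=J^{-1}(\mathbf{p}')$. As $J$ fixes the scalars, its graph is $\Gamma(\mathbf{p},\mathbf{p}')$.
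\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\theta$ describe $\K$. Consider the following statement about $\B$.
\begin{quote}
$\Sigma_1$ holds, and there are a code $\gamma$ with $\theta(\gamma)$, a tuple $\mathbf{p}$ in $\B^{sa}$ and a tuple $\mathbf{p}'$ in $\A_\gamma^{sa}$ such that $\Gamma(\mathbf{p},\mathbf{p}')$ is the graph of an isomorphism of $\Jo(\B)$ onto $\Jo(\A_\gamma)$.
\end{quote}
If $\Sigma_1$ holds, then $\Jo(\B)$ defines the true structure $\Ar$, by Proposition~\ref{arithmetic}. The elements of $\A_\gamma$ are coded by reals, and by \eqref{translate} everything said about them can be said in $\Ar$. So the statement is expressed by one sentence $\tau$ about $\Jo(\B)$. By Lemma~\ref{graph} and Proposition~\ref{arithmetic}, $\tau$ holds exactly when $\B$ is Jordan $^*$-isomorphic to a member of $\K$. In that case $\Omega(\B)$ satisfies $\Sigma_0$, so $\B$ has no non-zero commutative ideal. The sentence $\sigma=\tau'$ of Theorem~\ref{product} is as required.

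For the converse, describability follows from \eqref{translate}. A Jordan $^*$-isomorphism is an isometric order isomorphism preserving the centre, and on a factor it is an isomorphism or an anti-isomorphism. So it preserves both admissibility and the truth of $\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
Each algebra in (1) is admissible. Its isomorphism class is describable, either by explicit generators on $\ell^2$ or by its usual definition as an inductive limit. Each is prime and isomorphic to its opposite. By Herstein's theorem \cite{Herstein}, a Jordan isomorphism onto a prime complex algebra is an isomorphism or an anti-isomorphism. So (1) follows from Theorem~\ref{main}. For (2), note that for a separable algebra, simplicity and the completely positive approximation property are stated by quantifying over integers and over objects coded by reals.
\end{proof}

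\begin{proof}[Proof of Theorem \ref{embedding}]
The set $\B^{sa}$ satisfies $\Sigma_0$, so Theorems~\ref{addition} and \ref{product} apply to both algebras. Put $c=\Phi(0)$. Then $\Phi-c$ is an elementary embedding of ordered groups. Since $\A^{++}$ is definable, $\Phi(1)-c=b^2$ for some $b\in\B^{++}$. It follows that $J=b^{-1}(\Phi-c)b^{-1}$ is an elementary embedding of $\Jo(\A)$ into $\Jo(\B)$. It is additive, unital and order preserving, so it fixes every real number.

Choose $\mathbf{p}$ for $\A$ by Proposition~\ref{coordinates}. By elementarity, $\B$ satisfies $\Sigma_1$, and $\rho(\cdot,\cdot,J(\mathbf{p}))$ defines a map from a subset of $\R$ onto $\B^{sa}$. Let $y\in\B^{sa}$ be the image of $r$. Since $J(r)=r$, elementarity gives $x\in\A^{sa}$ with $\rho(r,x,\mathbf{p})$. Then $J(x)=y$. Thus $J$ is surjective, and it extends to a Jordan $^*$-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{independence}]
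(1) Under $V=L$ there is a well-ordering of $\R$ that is definable in $\Ar$ without parameters. By Lemma~\ref{graph} and \eqref{translate}, Jordan $^*$-isomorphism of $\A_\gamma$ and $\A_{\gamma'}$ is a definable equivalence relation on the admissible codes. Call an admissible code \emph{minimal} if it is the first element of its class in the well-ordering. For $q\in\Q$, the algebras having a minimal code $\gamma<q$, in the usual order of $\R$, form a describable class. Let $\sigma_q$ be the corresponding sentence from Theorem~\ref{main}.

Let $\gamma$ be the minimal code with $\A_\gamma$ Jordan $^*$-isomorphic to $\A$. Then $\Omega(\A)\models\sigma_q$ if and only if $\gamma<q$, and the same holds for $\Omega(\B)$. So $\B$ is Jordan $^*$-isomorphic to $\A_{\gamma'}$ for a unique minimal code $\gamma'$, and $\gamma'<q$ if and only if $\gamma<q$. Hence $\gamma'=\gamma$.

(2) For irrational $\alpha$, give $G_\alpha=\Q+\Q\alpha$ the order of $\R$ and the order unit $1$. By \cite{EHS, Elliott}, there is a unique separable AF algebra $\B_\alpha$ with this ordered $K_0$-group and unit. It is simple and infinite-dimensional. An order isomorphism between subgroups of $\R$ that fixes $1$ is the identity, and AF algebras are isomorphic to their opposites. So $\B_\alpha$ and $\B_\beta$ are Jordan $^*$-isomorphic if and only if $G_\alpha=G_\beta$. The classes of this equivalence relation are countable.

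For each sentence $\sigma$, the set $\{\alpha:\Omega(\B_\alpha)\models\sigma\}$ is definable in $\Ar$: it says that some Bratteli diagram has dimension group $(G_\alpha,1)$ and an algebra satisfying $\sigma$. So this set has the Baire property. It is invariant under rational translations, and is therefore meagre or comeagre. There are only countably many sentences. Hence the theory of $\Omega(\B_\alpha)$ is constant on a comeagre set, which meets continuum many classes.
\end{proof}

\section{Remarks and open questions}\label{S9}

\begin{rem}
By Theorem~\ref{product} and Proposition~\ref{arithmetic}, true second-order arithmetic reduces to the theory of $\Omega(\A)$ for every admissible $\A$. In particular this theory is undecidable. For finite-dimensional $\A$ it is decidable, by Tarski's theorem on the real field.
\end{rem}

Theorem~\ref{addition} shows that commutative ideals are exactly the obstruction to defining the affine structure. Some restriction on central projections is also needed, since the conclusion of Theorem~\ref{independence}(1) is refutable in ZFC without it.

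\begin{prop}
There are separable AF algebras $\A$ and $\B$ without non-zero commutative ideals such that $\Omega(\A)$ and $\Omega(\B)$ are elementarily equivalent, but $\A$ and $\B$ are not Jordan $^*$-isomorphic.
\end{prop}

\begin{proof}
Write $P\equiv_kP'$ if two partially ordered sets satisfy the same sentences of quantifier depth at most $k$. This relation has finitely many classes. By the results of Mostowski and of Feferman and Vaught \cite{FV}, it is compatible with direct products, and for given $P$ and $k$ we have $P^n\equiv_kP^{n+1}$ for large $n$.

There are uncountably many isomorphism types of separable UHF algebras, and only countably many $\equiv_k$-classes in all. So there are infinite-dimensional UHF algebras $\mathcal{U}$ and $\mathcal{U}_j\not\cong\mathcal{U}$ with $\Omega(\mathcal{U}_j)\equiv_jP$ for all $j$, where $P=\Omega(\mathcal{U})$. Let $\A$ be the unitization of the $c_0$-sum of the $\mathcal{U}_j$, and let $\B=\A\oplus\mathcal{U}$. Neither algebra has a non-zero commutative ideal. They are not Jordan $^*$-isomorphic, because $\mathcal{U}$ is a direct summand of $\B$, while the simple direct summands of $\A$ are the $\mathcal{U}_j$.

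Given $k$, choose $n$ as above and write $\A=\A'\oplus\mathcal{U}_{k+1}\oplus\dots\oplus\mathcal{U}_{k+n}$. Then
\[\Omega(\A)\equiv_k\Omega(\A')\times P^n\equiv_k\Omega(\A')\times P^{n+1}\equiv_k\Omega(\B).\qedhere\]
\end{proof}

Our methods leave two natural cases open. Lemma~\ref{parallel} uses rays that are unbounded above, so it does not apply to effect algebras. Also, Proposition~\ref{coordinates} forces an algebra to have at most continuum many automorphisms, and under the continuum hypothesis the Calkin algebra has more \cite{PW}.

\begin{prob}
\begin{itemize}
\item Does Theorem~\ref{main} hold with the effect algebra $[0,1]$ of $\B$ in place of $\Omega(\B)$?
\item Is the Calkin algebra characterized among $C^*$-algebras by a first-order sentence about its order?
\end{itemize}
\end{prob}

\begin{thebibliography}{99}

\bibitem{Ajtai} M. Ajtai, \emph{Isomorphism and higher order equivalence}, Ann. Math. Logic 16 (1979), 181--203.

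\bibitem{AS} E. M. Alfsen and F. W. Shultz, \emph{State spaces of Jordan algebras}, Acta Math. 140 (1978), 155--190.

\bibitem{Cherlin} G. Cherlin, \emph{Rings of continuous functions: decision problems}, in: Model Theory of Algebra and Arithmetic, Lecture Notes in Math. 834, Springer, 1980, 44--91.

\bibitem{Connes} A. Connes, \emph{Caract\'erisation des espaces vectoriels ordonn\'es sous-jacents aux alg\`ebres de von Neumann}, Ann. Inst. Fourier 24 (1974), no. 4, 121--155.

\bibitem{DT} L. Darni\`ere and M. Tressl, \emph{Defining integer valued functions in rings of continuous definable functions over a topological field}, arXiv:1810.12562.

\bibitem{Dixmier} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{EHS} E. G. Effros, D. E. Handelman and C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. 102 (1980), 385--407.

\bibitem{ElKhatiri} Y. El Khatiri, \emph{Order isomorphisms in $C^*$-algebras}, arXiv:2601.14873.

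\bibitem{Elliott} G. A. Elliott, \emph{On the classification of inductive limits of sequences of semisimple finite-dimensional algebras}, J. Algebra 38 (1976), 29--44.

\bibitem{FH} T. Fack and P. de la Harpe, \emph{Sommes de commutateurs dans les alg\`ebres de von Neumann finies continues}, Ann. Inst. Fourier 30 (1980), no. 3, 49--73.

\bibitem{FV} S. Feferman and R. L. Vaught, \emph{The first order properties of products of algebraic systems}, Fund. Math. 47 (1959), 57--103.

\bibitem{Hamana} M. Hamana, \emph{Regular embeddings of $C^*$-algebras in monotone complete $C^*$-algebras}, J. Math. Soc. Japan 33 (1981), 159--183.

\bibitem{HKNR} J. E. Hanson, T. Koberda, J. de la Nuez Gonz\'alez and C. Rosendal, \emph{Set theory, logic, and homeomorphism groups of manifolds}, arXiv:2512.05206.

\bibitem{Herstein} I. N. Herstein, \emph{Jordan homomorphisms}, Trans. Amer. Math. Soc. 81 (1956), 331--341.

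\bibitem{Kadison} R. V. Kadison, \emph{A generalized Schwarz inequality and algebraic invariants for operator algebras}, Ann. of Math. 56 (1952), 494--503.

\bibitem{KKN} S.-h. Kim, T. Koberda and J. de la Nuez Gonz\'alez, \emph{First order rigidity of homeomorphism groups of manifolds}, arXiv:2302.01481.

\bibitem{Marek} W. Marek, \emph{Consistance d'une hypoth\`ese de Fra\"iss\'e sur la d\'efinissabilit\'e dans un langage du second ordre}, C. R. Acad. Sci. Paris S\'er. A 276 (1973).

\bibitem{Molnar} L. Moln\'ar, \emph{Order-automorphisms of the set of bounded observables}, J. Math. Phys. 42 (2001), 5904--5909.

\bibitem{Mori} M. Mori, \emph{Order isomorphisms of operator intervals in von Neumann algebras}, Integral Equations Operator Theory 91 (2019), article 11.

\bibitem{NS} W. Noll and J. J. Sch\"affer, \emph{Order-isomorphisms in affine spaces}, Ann. Mat. Pura Appl. 117 (1978), 243--262.

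\bibitem{OpenAI} OpenAI, \emph{Relative generation and the generator problem for finite factors}, preprint, September 2026, \url{github.com/openai/math}.

\bibitem{PW} N. C. Phillips and N. Weaver, \emph{The Calkin algebra has outer automorphisms}, Duke Math. J. 139 (2007), 185--202.

\bibitem{Robb} A. A. Robb, \emph{A Theory of Time and Space}, Cambridge University Press, 1914.

\bibitem{RT} M. Roelands and S. Tiersma, \emph{An order-theoretic characterization of JB-algebras}, arXiv:2507.09526.

\bibitem{SW} K. Sait\^o and J. D. M. Wright, \emph{Monotone Complete $C^*$-algebras and Generic Dynamics}, Springer, 2015.

\bibitem{Semrl} P. \v{S}emrl, \emph{Order isomorphisms of operator intervals}, Integral Equations Operator Theory 89 (2017), 1--42.

\bibitem{Shelah} S. Shelah, \emph{Can you take Solovay's inaccessible away?}, Israel J. Math. 48 (1984), 1--47.

\bibitem{Sherman} S. Sherman, \emph{Order in operator algebras}, Amer. J. Math. 73 (1951), 227--232.

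\bibitem{Walsh} C. Walsh, \emph{Order isomorphisms of complete order-unit spaces}, preprint.

\bibitem{Zeeman} E. C. Zeeman, \emph{Causality implies the Lorentz group}, J. Math. Phys. 5 (1964), 490--493.

\end{thebibliography}

\end{document}
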